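\documentclass[11pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\vb}[1]{\boldsymbol{#1}}
\newcommand{\en}[1]{|||#1|||}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\R}{\mathrm{R}}

\begin{document}

\title[Complexity of Reynolds-robust Oseen solvers]{The complexity of Reynolds-robust solvers for divergence-free discretizations of the Oseen equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper asks whether the linear systems of convection-robust finite element methods can be solved at a cost that is proportional to the number $N$ of mesh cells and independent of the Reynolds number. The two-dimensional Oseen equations are considered, discretized by Scott--Vogelius pairs of any degree, with or without Raviart--Thomas enrichment. It is proved that every algebraic solver that reduces the velocity error by a fixed factor, at a cost independent of the viscosity, needs at least $cN^{\omega/2}$ operations on a family of anisotropically graded meshes. Here $\omega$ is the exponent of matrix multiplication. The bound holds even if all Stokes solves are free, and nested dissection attains its exponent. Hence no Reynolds-robust solver of optimal complexity exists for general winds unless $\omega=2$. On shape-regular meshes, a solver with cost $N^\alpha$, up to polylogarithmic factors that may involve the viscosity, solves dense $n\times n$ systems at cost $n^{2\alpha}$, up to such factors. Both results rest on a piecewise linear wind for which the Oseen flow computes the solution of a prescribed linear system.
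\end{abstract}

\subjclass[2020]{65N30, 65F08, 65Y20, 68Q17, 76D05}
\keywords{Oseen equations, divergence-free finite elements, Reynolds-robust solvers, lower bounds, matrix multiplication}
\maketitle

\section{Introduction}

Each Picard step for the incompressible Navier--Stokes equations requires the solution of an Oseen problem
\begin{equation}\label{oseen}
\begin{array}{rcll}
\sigma\vb u-\nu\Delta\vb u+(\vb\beta\cdot\nabla)\vb u+\nabla p&=&\vb f&\text{in }\Omega,\\
\operatorname{div}\vb u&=&0&\text{in }\Omega,\\
\vb u&=&\vb0&\text{on }\partial\Omega .
\end{array}
\end{equation}
Here $\nu>0$ is the viscosity, the wind $\vb\beta$ is a divergence-free finite element function, and $\sigma\ge0$ is zero for steady flows and an inverse time step otherwise.

The starting point of this paper is the work of Ahmed, John, Li and Merdon \cite{AJLM}. They obtain exactly divergence-free methods whose error constants stay bounded as $\nu\to0$, and they name iterative solvers as a topic for further research. The natural aim is a solver that is as robust as the discretization. Its cost should be essentially linear in the size of the mesh, uniformly in $\nu$.

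This aim has guided the development of preconditioners for decades. Examples are commutator preconditioners \cite{Elman,ESW} and augmented Lagrangian methods \cite{BO,FMW,FMSW}, which perform very well in benchmark computations. For scalar transport with a monotone discretization the aim is essentially attainable, because diagonally dominant nonsymmetric systems can be solved in nearly linear time \cite{Cohen}. For \eqref{oseen} with general winds, neither such a solver nor an obstruction seems to be known.

The goal of the present paper is to show that there is an obstruction, and to find its size. Let $N$ be the number of triangles and $\omega\ge2$ the exponent of matrix multiplication. The main results are the following.
\begin{enumerate}
\item[(A)] Every algebraic solver that reduces the error by a fixed factor, at a cost independent of $\nu$, needs at least $cN^{\omega/2}$ operations (Theorem~\ref{thm:A}). No complexity hypothesis is used, and the exponent is sharp. The meshes in this result become anisotropic as $\nu\to0$, but all computations that depend only on the mesh and on $\nu$ are free of charge.
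\item[(B)] On shape-regular meshes, a solver with cost $N^\alpha$ yields a solver for dense $n\times n$ systems with cost $n^{2\alpha}$ (Theorem~\ref{thm:B}). Here polylogarithmic factors are allowed, also in $1/\nu$.
\end{enumerate}
The results cover all convection forms and stabilizations of \cite{AJLM}, for every polynomial degree. Result (A) also applies to algorithms that approximate the exact solution of \eqref{oseen} by any other means. The bound $\omega\le9/4$ was announced in \cite{OAI}, and \cite[\S1.2.1]{WA} reports that the matching lower bound has been proved as well. That report has not been checked here, and no proof below uses it. With $\omega=9/4$, the bound in (A) is $cN^{9/8}$, which excludes Reynolds-robust solvers of optimal complexity.

The main difficulty is that the only freedom in \eqref{oseen} is one divergence-free vector field. The viscosity is constant, the domain is a square, and the convection term is skew-symmetric. The key observation is that a strong closed jet forces the surrounding fluid along its path to move like a rigid plate. Plates that almost touch share the value of the stream function at the point of contact, and so they impose linear equations on these values. A jet of moderate strength couples two such quantities skew-symmetrically, like the gyrator of network theory \cite{Tellegen}. An array of plates and gyrators then represents an arbitrary matrix.

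Several ideas are borrowed. That a strong incompressible drift imposes constraints is familiar from scalar problems \cite{BHN}. Reductions from general linear systems to structured ones were introduced by Kyng and Zhang \cite{KZ} for trusses and related symmetric problems; see also \cite{BV}. The link between multiples of the determinant and matrix multiplication is due to Andrews \cite{Andrews}, building on \cite{AF}, and Lemma~\ref{lem:det} is a variant of his theorem. The new contributions are the construction of the wind and the passage from approximate, viscosity-independent solvers to an exact algebraic statement.

Section~\ref{sec:prelim} describes the meshes and the discretizations. Section~\ref{sec:plates} analyzes closed jets, and Section~\ref{sec:network} assembles them into a wind that solves a linear system. The lower bounds are derived in Section~\ref{sec:lower}. Section~\ref{sec:concl} discusses their scope.

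\section{Preliminaries}\label{sec:prelim}

This section defines the meshes and isolates the properties of a discretization that enter the proofs.

\subsection{Notation and meshes}
Let $\Omega=(0,M)^2$ with an integer $M$. Lattice points, lattice edges and cells are the vertices, edges and unit squares of $\mathbb Z^2$ in $\overline\Omega$. The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\curl\phi:=(\partial_2\phi,-\partial_1\phi)$.

For $0<\rho\le1/2$ and an integer $J\ge1$ put
\[
r_j:=\rho^j/2\quad(0\le j\le J+1),\qquad \delta:=\rho^J .
\]
Around each lattice point $P$ draw the squares $P+[-r_j,r_j]^2$, and divide each of their sides into six equal segments. Join corresponding points of consecutive squares, and cut each resulting trapezoid along a diagonal. Join the points of the innermost square to $P$. The triangles in $\overline\Omega$ form the \emph{macro mesh}.

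A macro triangle has \emph{level} $j$ if the $j$-th square is the smallest one that contains it. Its diameter is then at most $Cr_j$ and its area at least $c\rho r_j^2$.

The mesh $\mathcal T=\mathcal T(M,J,\rho)$ is the Powell--Sabin 12-split \cite{PS} of the macro mesh. Its number of triangles $N$ is comparable to $M^2J$ and does not depend on $\rho$. Its aspect ratios are $O(1/\rho)$. In particular, the meshes with $\rho=1/2$ are uniformly shape-regular.

A further parameter $0<\lambda\le1$ appears in Section~\ref{sec:network}. Throughout, $X\lesssim Y$ and $X=\mathcal O(Y)$ mean
\begin{equation}\label{conv}
|X|\le C\Big(\frac{MJ}{\rho\lambda}\Big)^{C}Y ,
\end{equation}
where $C$ depends only on the discretization method. It is essential that \emph{the exponent $C$ does not depend on $J$}. Powers of $\delta$ and $\nu$ are always displayed.

\subsection{Stream functions from labels}
A $C^1$ piecewise quadratic function on $\mathcal T$ is uniquely determined by its values and gradients at the macro vertices and its normal derivatives at the midpoints of the macro edges, and these data can be prescribed freely \cite{PS}. Let $\vb Z_0$ be the space of curls of such functions that belong to $H_0^2(\Omega)$. Its elements are continuous, piecewise linear and divergence-free.

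Suppose that each macro vertex $a$ carries a quadratic polynomial $\pi_a$, called its \emph{label}. Define $\Phi$ by taking the value and gradient at $a$ from $\pi_a$, and the normal derivative on the edge $[a,a']$ from $(\pi_a+\pi_{a'})/2$. If the three labels of a macro triangle coincide, then $\Phi$ equals this label on the triangle. If the labels on $\partial\Omega$ vanish, then $\curl\Phi\in\vb Z_0$.

\begin{lemma}\label{lem:interp}
Let $T$ be a macro triangle of level $j$ around $P$. Suppose that its labels differ from a quadratic polynomial $\pi$ by at most $\eta$ on $P+[-r_j,r_j]^2$. Then $|\nabla^m(\Phi-\pi)|\lesssim\eta r_j^{-m}$ on $T$ for $m=1,2$.
\end{lemma}
\begin{proof}
One may assume $\pi=0$. The prescribed values are at most $\eta$, and the prescribed derivatives at most $C\eta/r_j$. The trace of $\Phi$ on a macro edge is a quadratic spline determined by the data at its endpoints. Hence the full gradient at the midpoint is $\mathcal O(\eta/r_j)$. The split is affinely invariant, and the map from the reference triangle and its inverse have derivatives bounded by $Cr_j$ and $C/(\rho r_j)$. Equivalence of norms on the reference triangle gives the claim.
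\end{proof}

\subsection{Discretizations}
Let $\vb\beta\in\vb Z_0$ and $0\le\sigma\le\nu$. After elimination of the pressure, a method seeks $\vb u\in\vb Z$ such that
\begin{equation}\label{scheme}
B(\vb u,\vb v)=(\vb f,\vb v^\s)\qquad\text{for all }\vb v\in\vb Z .
\end{equation}
Here $\vb Z$ is a Hilbert space with norm $\en\cdot$, and $B$ is a bounded bilinear form. The velocity $\vb v^\s$ associated with $\vb v\in\vb Z$ is divergence-free and has zero normal trace on $\partial\Omega$.

\begin{assumption}\label{ass}
The space $\vb Z$ contains $\vb Z_0$, with $\vb v^\s=\vb v$ for $\vb v\in\vb Z_0$. For all $\vb u\in\vb Z$ and $\vb v\in\vb Z_0$,
\begin{gather}
\nu\en{\vb u}^2\lesssim B(\vb u,\vb u),\qquad \|\vb u^\s\|_{L^4}\lesssim\en{\vb u},\label{A1}\\
B(\vb u,\vb v)=-(\vb u^\s,(\vb\beta\cdot\nabla)\vb v)+\mathcal O\big(\nu\en{\vb u}\,\|\nabla\vb v\|\big).\label{A2}
\end{gather}
\end{assumption}

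The assumption clearly holds for the exact problem \eqref{oseen} and for the Scott--Vogelius Galerkin method of any degree, with $\en{\vb u}=\|\nabla\vb u\|$.

In the enriched methods of \cite{AJLM,JLMR}, a velocity is a pair $\vb v=(\vb v^\ct,\vb v^\R)$. It consists of a continuous part of degree $k$ and a Raviart--Thomas part, and $\vb v^\s=\vb v^\ct+\vb v^\R$. The form is
\begin{align*}
B(\vb u,\vb v)&=\sigma(\vb u^\s,\vb v^\s)+\nu a_h(\vb u,\vb v)+((\vb\beta\cdot\nabla)\vb u^\ct,\vb v^\s)-((\vb\beta\cdot\nabla)\vb v^\ct,\vb u^\R)+S(\vb u^\R,\vb v^\R),\\
a_h(\vb u,\vb v)&=(\nabla\vb u^\ct,\nabla\vb v^\ct)-(\Delta_{\rm pw}\vb u^\ct,\vb v^\R)+(\Delta_{\rm pw}\vb v^\ct,\vb u^\R)+a_h^{\rm D}(\vb u^\R,\vb v^\R),
\end{align*}
and $\en{\vb v}^2=a_h(\vb v,\vb v)$. For $k\ge2$, the part $\vb v^\R$ lies in a space of cell bubbles on which the divergence is injective, and $a_h^{\rm D}=0$. For $k=1$, it is a combination $\sum_Fv_F\vb\psi_F$ of lowest-order basis functions, and $a_h^{\rm D}(\vb v^\R,\vb v^\R)$ is a fixed multiple of $\sum_Fv_F^2\|\operatorname{div}\vb\psi_F\|^2$.

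The form $S$ satisfies $S(\vb w,\vb w)\ge0$. It is either one of the two stabilizations of \cite{AJLM}, with any weight, or the sum $c_h^\R+c_h^{\rm uw}$ that produces the upwind scheme.

\begin{lemma}
The enriched methods satisfy Assumption~\ref{ass} for every $k\ge1$.
\end{lemma}
\begin{proof}
The two convection terms are skew-symmetric, so $B(\vb u,\vb u)\ge\nu\en{\vb u}^2$. Piola's transformation gives $\|h_{\mathcal T}^{-1}\vb u^\R\|\lesssim\en{\vb u}$. For $k\ge2$ this uses $\operatorname{div}\vb u^\R=-\operatorname{div}\vb u^\ct$, and for $k=1$ the definition of $a_h^{\rm D}$. An inverse estimate for $\vb u^\R$ and the Sobolev inequality for $\vb u^\ct$ complete \eqref{A1}.

If $\vb v\in\vb Z_0$, then $\vb v^\R=\vb0$ and $\Delta_{\rm pw}\vb v=\vb0$. Integration by parts yields
\[
B(\vb u,\vb v)=\sigma(\vb u^\s,\vb v)+\nu(\nabla\vb u^\ct,\nabla\vb v)-(\vb u^\s,(\vb\beta\cdot\nabla)\vb v),
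\]
which implies \eqref{A2}.
\end{proof}

Every velocity has a stream function: $\vb u^\s=\curl\psi$ with $\psi\in W_0^{1,4}(\Omega)$. Morrey's inequality gives
\begin{equation}\label{morrey}
|\psi(\vb x)-\psi(\vb y)|\le C|\vb x-\vb y|^{1/2}\|\vb u^\s\|_{L^4}.
\end{equation}

\section{Closed jets as rigid plates}\label{sec:plates}

This section computes the convection term of a closed jet for a special class of test functions.

\subsection{The wind of a plate}
A \emph{plate} $Q$ is a lattice square of side one or two. Its \emph{tips} $P_1,P_2,\dots$ are the lattice points on $\partial Q$, numbered cyclically and counterclockwise. Put
\[
e_l:=[P_l,P_{l+1}],\qquad \Delta_l\psi:=\psi(P_{l+1})-\psi(P_l).
\]

A macro vertex that is not a lattice point has the form $a=P+r_j(\pm1,\pm t/3)$, up to an exchange of coordinates, with $t\in\{0,1,2,3\}$. If $t\le2$, it has a unique nearest lattice edge $e(a)$. The \emph{depth} of a vertex $a\in Q$ is $0$ if $a$ is a tip. It is $t$ if $t\le2$ and $e(a)\subset\partial Q$, and it is $3$ in all other cases. Vertices of positive depth lie in the interior of $Q$.

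Give the label $1$ to the vertices of depth at least two, except those on the innermost square around a tip. Give the label $0$ to all other vertices. Let $\chi_Q$ be the resulting function, and define the jet $\vb\beta_Q:=\curl\chi_Q\in\vb Z_0$. It circulates around a star-shaped region whose points reach almost to the tips. Its support is covered by two kinds of sets.
\begin{itemize}
\item The \emph{strip} $S_l$ consists of the macro triangles of level less than $J$ between the vertices of depth one and two along $e_l$. It is a polygon with $\chi_Q=0$ on one long side and $\chi_Q=1$ on the other. Its two ends are macro edges within distance $\delta$ of $P_l$ and $P_{l+1}$.
\item The \emph{neck} at $P_l$ consists of the macro triangles of level $J$ around $P_l$ whose vertices all have positive depth in $Q$.
\end{itemize}
By Lemma~\ref{lem:interp}, $|\nabla\chi_Q|\lesssim1/r_j$ on level $j$. Each level therefore contributes $\mathcal O(1)$ to $\|\nabla\chi_Q\|^2$.

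\begin{lemma}\label{lem:strip}
The piecewise linear field $\vb g_{Q,l}:=-\mathbf 1_{S_l}\nabla\chi_Q$ satisfies $\|\vb g_{Q,l}\|\lesssim1$ and
\[
(\vb g_{Q,l},\curl\psi)=\Delta_l\psi+\mathcal O\big(\delta^{1/2}\|\nabla\psi\|_{L^4}\big)\qquad\text{for all }\psi\in W_0^{1,4}(\Omega).
\]
\end{lemma}
\begin{proof}
By Stokes' theorem the left-hand side equals $\oint_{\partial S_l}\psi\,d\chi_Q$. Only the two ends contribute. Along the positively oriented boundary, $\chi_Q$ increases monotonically from $0$ to $1$ at the end near $P_{l+1}$, and decreases from $1$ to $0$ at the end near $P_l$. Now apply \eqref{morrey}.
\end{proof}

\subsection{Hinged motions}
The stream functions of rigid motions form the space
\[
\mathcal R:=\operatorname{span}\{1,x_1,x_2,|\vb x|^2\}.
\]
A \emph{hinged family} on $Q$ consists of polynomials $\phi_l\in\mathcal R$, one for each edge $e_l$, such that $\phi_{l-1}$ and $\phi_l$ have the same value and gradient at $P_l$. If $\gamma_l$ is the coefficient of $|\vb x|^2$ in $\phi_l$, this means
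\begin{equation}\label{hinge}
\phi_l-\phi_{l-1}=(\gamma_l-\gamma_{l-1})|\vb x-P_l|^2 .
\end{equation}
The \emph{functional} of the family is
\[
\Gamma(\psi):=\sum_l\gamma_l\,\Delta_l\psi .
\]
The family is \emph{rigid} if all $\phi_l$ coincide, and then $\Gamma=0$.

Fix a collection of plates with disjoint interiors. A \emph{motion} consists of a hinged family on each plate and a function $w$ on the lattice points that vanishes on $\partial\Omega$. It is \emph{matched} if $\phi_l(P_l)=w(P_l)$ at all tips of all plates. Its \emph{size} $\Lambda$ is the maximum of $|w|$ and of the coefficients of all $\phi_l$, each written in coordinates centred at its plate.

A motion defines labels as follows.
\begin{itemize}
\item A vertex $a$ of depth one or two in a plate gets $\phi_l$, where $e_l=e(a)$.
\item A vertex of depth three gets $\phi_l$ if one of its nearest lattice points is a tip $P_l$, and $\phi_1$ otherwise.
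\item Every other vertex gets the constant $w(P)$, where $P$ is a nearest lattice point.
\end{itemize}
Ties are broken arbitrarily. The resulting function $\Phi$ equals $w$ at all tips, and $\vb v:=\curl\Phi\in\vb Z_0$ is the \emph{test field} of the motion.

\begin{lemma}\label{lem:plate}
The test field satisfies $\|\nabla\vb v\|\lesssim\Lambda/\delta$, and $\|\nabla\vb v\|\lesssim\Lambda$ if the motion is matched. For every plate $Q$, with functional $\Gamma_Q$, and every $\vb u\in\vb Z$, with stream function $\psi$,
\begin{equation}\label{plate}
(\vb u^\s,(\vb\beta_Q\cdot\nabla)\vb v)=2\Gamma_Q(\psi)+\mathcal O\big(\Lambda\delta^{1/2}\en{\vb u}\big).
\end{equation}
If the family on $Q$ is rigid, the left-hand side is exactly zero.
\end{lemma}
\begin{proof}
Consider level $j$ around a lattice point $P$. Its area is at most $4r_j^2$, and its labels are $\mathcal O(\Lambda)$. By Lemma~\ref{lem:interp} it contributes $\mathcal O(\Lambda^2r_j^{-2})$ to $\|\nabla\vb v\|^2$. This proves the first bound.

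Let the motion be matched, and let $j\ge1$. If $P$ is the centre of a plate, all labels on this level coincide. Otherwise they all take the value $w(P)$ at $P$, so they differ from this constant by $\mathcal O(\Lambda r_j)$. In both cases, and also for $j=0$, the contribution is $\mathcal O(\Lambda^2)$. This proves the second bound.

On $S_l$ one has $\Phi=\phi_l$, so that $\vb v=2\gamma_l(x_2,-x_1)+\text{const}$ and
\begin{equation}\label{grad}
(\vb\beta_Q\cdot\nabla)\vb v=-2\gamma_l\nabla\chi_Q .
\end{equation}
By Lemma~\ref{lem:strip}, the strips contribute the right-hand side of \eqref{plate}.

On the neck at $P_l$ the labels are $\phi_{l-1}$ or $\phi_l$, and they differ by $\mathcal O(\Lambda\delta^2)$ by \eqref{hinge}. Hence $|\nabla\vb v|\lesssim\Lambda$ there. Moreover $|\vb\beta_Q|\lesssim1/\delta$ on the neck, whose area is at most $\delta^2$. By H\"older's inequality its contribution is $\mathcal O(\Lambda\delta^{1/2}\|\vb u^\s\|_{L^4})$.

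For a rigid family, \eqref{grad} holds on the whole support of $\vb\beta_Q$ with a single constant $\gamma_l$, and $(\vb u^\s,\nabla\chi_Q)=0$.
\end{proof}

The next two lemmas supply the hinged families that will be used.

\begin{lemma}\label{lem:dual}
Every linear combination of the tip values of $Q$ that annihilates $\mathcal R$ is the functional of a hinged family.
\end{lemma}
\begin{proof}
Since the combination annihilates constants, it can be written as $\Gamma=\sum_l\gamma_l\Delta_l$. Choose $\phi_1=\gamma_1|\vb x-P_1|^2$ and define the other $\phi_l$ by \eqref{hinge}. The cycle closes, because
\[
\sum_l(\gamma_l-\gamma_{l-1})|\vb x-P_l|^2=-\Gamma(|\vb x-\cdot\,|^2)=0 .\qedhere
\]
\end{proof}

For a function on the lattice points, let $q$ denote its increment along a horizontal lattice edge, from left to right. Let $p$ denote its increment along a vertical one, from bottom to top. On a plate of side two, $q_1^{\rm b},q_2^{\rm b}$ and $q_1^{\rm t},q_2^{\rm t}$ are the increments on the bottom and top sides, from left to right. Likewise, $p_1^{\rm l},p_2^{\rm l}$ and $p_1^{\rm r},p_2^{\rm r}$ are those on the left and right sides, from bottom to top. Put
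\[
D:=q_2-q_1,\qquad E:=p_2-p_1,\qquad \mu:=(q_1+q_2)^{\rm t}-(q_1+q_2)^{\rm b}=(p_1+p_2)^{\rm r}-(p_1+p_2)^{\rm l}.
\]

\begin{lemma}\label{lem:gyr}
On the plate $[-1,1]^2$, with coordinates $(x,y)$, there are hinged families with the following tip values and functionals:
\[
\begin{array}{c|cccc}
\text{tip values}&x^2&xy&0&0\\\hline
\Gamma&-\mu&D^{\rm b}+D^{\rm t}-E^{\rm l}-E^{\rm r}&D^{\rm b}-D^{\rm t}&E^{\rm l}-E^{\rm r}
\end{array}
\]
\end{lemma}
\begin{proof}
Prescribe values $w_l$ and gradients $\vb d_l$ at the tips, and let $\vb\tau_l=P_{l+1}-P_l$. Suppose that
\[
\vb d_{l+1}-\vb d_l=2\gamma_l\vb\tau_l,\qquad w_{l+1}-w_l=\tfrac12(\vb d_l+\vb d_{l+1})\cdot\vb\tau_l .
\]
Then $\phi_l=w_l+\vb d_l\cdot(\vb x-P_l)+\gamma_l|\vb x-P_l|^2$ defines a hinged family. The following choices satisfy these conditions. The numbers $\gamma_l$ are listed counterclockwise, starting at $(-1,-1)$.

For $x^2$, take the gradients $(2x,0)$. Then $\gamma=(1,1,0,0,1,1,0,0)$.

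For $xy$, take the gradient zero at the corners and $(2y,2x)$ at the midpoints of the sides. Then $\gamma=(-1,1,1,-1,-1,1,1,-1)$.

For the third family, take $(1,0)$ at the tips with $x=\pm1$ and $(-1,0)$ at the other two. Then $\gamma=(-1,1,0,0,1,-1,0,0)$.

Inserting these numbers in $\sum_l\gamma_l\Delta_l$ gives the first three functionals. The fourth family is obtained from the third by a quarter turn and a choice of sign.
\end{proof}

\section{A wind that solves a linear system}\label{sec:network}

Let $A\in\mathbb R^{n\times n}$ and $b\in\mathbb R^n$ satisfy $\lambda\le|A_{ij}|\le2$ and $|b|\le1$. This section encodes the system $Ax=b$ in an Oseen problem with
\[
M=4n+4,\qquad \nu=\delta^{1/2}.
\]

\subsection{The arrangement of plates}
The \emph{core} is the rectangle $[1,4n+3]\times[1,4n+1]$. Its columns of cells are grouped in pairs: the \emph{guard columns} $4j-3\le x_1\le4j-1$ for $1\le j\le n+1$, and the \emph{signal columns} $4j-1\le x_1\le4j+1$ for $1\le j\le n$. For $1\le i\le n$, the band $4i-3\le x_2\le4i+1$ consists of a \emph{guard row}, two \emph{signal rows} and another guard row.

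The following plates are used.
\begin{itemize}
\item The \emph{gyrators} $G_{ij}=[4j-1,4j+1]\times[4i-2,4i]$, for $1\le i,j\le n$, lie where signal columns cross signal rows.
\item The \emph{ties}, for $i\le n$ and $j\le n+1$, are $[4j-3,4j-1]\times[4i-3,4i-1]$ if $j$ is odd, and $[4j-3,4j-1]\times[4i-1,4i+1]$ if $j$ is even. Each covers two guard columns, one guard row and one signal row.
\item Every remaining cell of the core is a plate of side one.
\item The cells that connect the guard rows to the left wall, and those that connect the guard columns to the bottom wall, are plates of side one.
\end{itemize}
All plates other than gyrators are called \emph{strong}. With $\epsilon_j:=(-1)^{j+1}$, the wind is
\begin{equation}\label{wind}
\vb\beta_A:=\sum_Qt_Q\vb\beta_Q,\qquad t_Q=\delta^{-2}\ \text{ for strong }Q,\qquad t_{G_{ij}}=\tfrac12\epsilon_jA_{ij}.
\end{equation}

Let $X_j$ be the functional $D^{\rm b}$ of $G_{1j}$, and let $Y_i$ be the functional $E^{\rm l}$ of $G_{i1}$. By Lemma~\ref{lem:strip}, signed sums of two fields $\vb g_{Q,l}$ give $\vb g^X_j$ and $\vb g^Y_i$, with norms $\mathcal O(1)$, such that
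\begin{equation}\label{read}
(\vb g_j^X,\curl\psi)=X_j(\psi)+\mathcal O\big(\delta^{1/2}\|\nabla\psi\|_{L^4}\big),
\end{equation}
and likewise for $Y_i$. The load is $\vb f:=\sum_ib_i\vb g_i^Y$. Only the wind depends on $A$, and it does so affinely.

\subsection{Analysis of the flow}
Let $\vb u$ solve \eqref{scheme} for these data, and let $\psi$ be its stream function. From now on $p,q,D,E,\mu,X_j,Y_i$ are evaluated at $\psi$, unless another argument is shown. The symbol $\approx$ means equality up to $\mathcal O(\nu(1+\en{\vb u}))$.

Take a motion of size $\mathcal O(1)$ and insert its test field in \eqref{scheme}. Then \eqref{A2} and Lemma~\ref{lem:plate} give
\begin{equation}\label{test}
2\sum_Qt_Q\Gamma_Q(\psi)=-(\vb f,\vb v)+\mathcal O\Big(\nu\en{\vb u}\Big(\|\nabla\vb v\|+{\sum_Q}'|t_Q|\Big)\Big),
\end{equation}
where the primed sum runs over the plates whose families are not rigid.

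If the motion is matched and rigid on all strong plates, the error term is $\mathcal O(\nu\en{\vb u})$. Moreover, \eqref{read} applied to $\Phi$ shows that $(\vb f,\vb v)=b\cdot Y(w)+\mathcal O(\nu)$. In this case, therefore,
\begin{equation}\label{test2}
\sum_{i,j}\epsilon_jA_{ij}\Gamma_{G_{ij}}(\psi)\approx-b\cdot Y(w).
\end{equation}

\begin{lemma}\label{lem:bus}
On every gyrator $G_{ij}$,
\[
D^{\rm b}\approx D^{\rm t}\approx X_j,\qquad E^{\rm l}\approx E^{\rm r}\approx Y_i,\qquad\mu\approx-2\epsilon_jY_i .
\]
\end{lemma}
\begin{proof}
Let $Q$ be strong, and let $\Gamma$ be a fixed combination of its tip values that annihilates $\mathcal R$. Take the family of Lemma~\ref{lem:dual} on $Q$, zero families elsewhere, and $w=0$. Then $\|\vb v\|\lesssim\|\nabla\vb v\|\lesssim1/\delta$, and division of \eqref{test} by $2\delta^{-2}$ gives $\Gamma(\psi)\approx0$.

Consequently, on every strong plate each increment on the bottom side is $\approx$ the one opposite to it, and the same holds for the left and right sides. On a tie, in addition, $q_2-q_1\approx p_2-p_1$.

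Guard rows and guard columns meet only strong plates, and they start at a wall, where $\psi=0$. Thus $p\approx0$ in all guard rows and $q\approx0$ in all guard columns. The additional relation on the ties now shows the following. In the $j$-th pair of guard columns, $p\approx0$ in the lower signal row if $j$ is odd, and in the upper signal row if $j$ is even.

Next take the third or fourth family of Lemma~\ref{lem:gyr} on one gyrator, zero families elsewhere, and $w=0$. This motion is matched. Since $|A_{ij}|\ge\lambda$, equation \eqref{test2} gives $D^{\rm b}\approx D^{\rm t}$ and $E^{\rm l}\approx E^{\rm r}$. So $D$ is passed along each pair of signal columns, and $E$ along each pair of signal rows. This proves the first two claims. The errors from $O(M)$ plates accumulate, which \eqref{conv} allows.

In the $j$-th pair of guard columns, the increments in the $i$-th pair of signal rows are therefore $\approx(0,Y_i)$ for odd $j$ and $\approx(-Y_i,0)$ for even $j$. Their sum is $\approx\epsilon_jY_i$. Hence $\mu\approx(\epsilon_{j+1}-\epsilon_j)Y_i=-2\epsilon_jY_i$.
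\end{proof}

\begin{theorem}\label{thm:sim}
Under Assumption~\ref{ass}, the solution satisfies
\begin{equation}\label{sim}
|AX-b|+|A^\top Y|\lesssim\nu(1+\en{\vb u}),\qquad \nu\en{\vb u}^2\lesssim\|\vb u^\s\| .
\end{equation}
If $A$ is invertible, then
\begin{equation}\label{sim2}
\en{\vb u}\lesssim1+\|A^{-1}\|,\qquad \big|(\vb g_j^X,\vb u^\s)-(A^{-1}b)_j\big|\lesssim\nu(1+\|A^{-1}\|)^2 .
\end{equation}
\end{theorem}
\begin{proof}
Let $\xi,\eta\in\mathbb R^n$ have length at most one. Define $s(x_1)=\epsilon_j$ for $4j-3\le x_1\le4j-1$, and $s(4j)=0$. Let $H(t)$ equal $0$, $\frac12$, $1$ for $t<0$, $t=0$, $t>0$, respectively. At the lattice points of the core set
\[
w:=-\frac12\sum_j\xi_j\mathbf 1_{\{x_1=4j\}}+\sum_i\eta_i\Big(s(x_1)H(x_2-4i+1)-\frac12\mathbf 1_{\{x_2=4i-1\}}\Big),
\]
and set $w:=0$ at all other lattice points.

On a tie in the $i$-th band, the bracket with index $i$ is identically $0$ if $j$ is odd and identically $-1$ if $j$ is even. The other terms are constant there, so $w$ is constant on each tie.

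Within the core, the mixed second difference of $w$ vanishes outside the gyrators. It also vanishes on the plates at the walls, since $w$ is constant on their sides facing the core. Thus $w$ coincides with an affine function at the tips of every strong plate. Use that function as a rigid family.

On $G_{ij}$, in centred coordinates, one has $s=-\epsilon_jx$ and $H=(1+y)/2$ at the lattice points. Therefore
\[
w=\text{affine}+\tfrac12\eta_i(x^2+y^2)+\tfrac12(\xi_j-\eta_i)x^2-\tfrac12\epsilon_j\eta_i\,xy .
\]
In particular $Y_i(w)=\eta_i$. The first two terms belong to $\mathcal R$, and Lemma~\ref{lem:gyr} provides families for the other two. By Lemma~\ref{lem:bus}, the functional of the combined family satisfies
\begin{align*}
\Gamma_{G_{ij}}(\psi)&=-\tfrac12(\xi_j-\eta_i)\mu-\tfrac12\epsilon_j\eta_i(D^{\rm b}+D^{\rm t}-E^{\rm l}-E^{\rm r})\\
&\approx\epsilon_j(\xi_j-\eta_i)Y_i-\epsilon_j\eta_i(X_j-Y_i)=\epsilon_j(\xi_jY_i-\eta_iX_j).
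\end{align*}
The motion is matched and has size $\mathcal O(1)$. So \eqref{test2} yields
\[
Y^\top A\xi-\eta^\top AX\approx-b\cdot\eta .
\]
Since $\xi$ and $\eta$ are arbitrary, this is the first estimate in \eqref{sim}. The second follows from $\nu\en{\vb u}^2\lesssim(\vb f,\vb u^\s)$ and $\|\vb f\|\lesssim1$.

If $A$ is invertible, then
\[
\nu\en{\vb u}^2\lesssim(\vb f,\vb u^\s)\approx b\cdot Y\lesssim\|A^{-1}\|\,\nu(1+\en{\vb u}).
\]
This gives the bound for $\en{\vb u}$. The remaining estimate follows from \eqref{sim} and \eqref{read}.
\end{proof}

\section{Lower bounds for solvers}\label{sec:lower}

\subsection{Algebraic solvers}
Fix a mesh, a viscosity and a load. An \emph{algebraic solver of cost $s$} is a computation tree whose inputs are the coefficients of the wind.
\begin{itemize}
\item It may form affine combinations of known quantities, with arbitrary real constants, free of charge.
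\item Along each path it performs at most $s$ other steps. Each is a product or quotient of two known quantities, or a branching on the sign of one.
\item Its output $\tilde{\vb u}$ is a linear combination of fixed functions, with known quantities as coefficients.
\end{itemize}
The tree and its constants may depend in any way on the mesh, the viscosity and the load. In particular, exact Stokes solves and all other linear operators that do not depend on the wind are free.

Multigrid cycles, incomplete factorizations, domain decomposition methods and Krylov methods fit into this model, with their set-up phases included, when they are written without square roots.

The solver has \emph{reduction factor} $\theta<1$ if
\begin{equation}\label{red}
\|\tilde{\vb u}-\vb u\|_*\le\theta\|\vb u\|_*\qquad\text{for all winds in }\vb Z_0 .
\end{equation}
Here $\|\cdot\|_*$ is any seminorm on a space containing $\vb Z$ and the outputs, with $\|\vb v^\s\|\lesssim\|\vb v\|_*\lesssim\en{\vb v}$ on $\vb Z$. The $L^2$ norm of the velocity and the energy norm are admissible.

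Three classical results are needed. Products and quotients of computed quantities are called nonscalar operations.
\begin{enumerate}
\item[(i)] If a rational function can be computed with $t$ nonscalar operations, then its gradient can be computed with $3t$ (Baur--Strassen \cite{BS}; see \cite[Ch.~7]{BCS}).
\item[(ii)] The complex tensors of border rank at most $r$ form a Zariski closed cone, namely the closure of those of rank at most $r$. The tensor of $m\times m$ matrix multiplication has border rank at least $m^\omega$ \cite[Chs.~15, 20]{BCS}.
\item[(iii)] A connected solvable algebraic group acting on a nonempty projective variety has a fixed point \cite[Thm.~10.4]{Borel}.
\end{enumerate}

\begin{lemma}[cf.\ \cite{Andrews}]\label{lem:det}
Let $n\ge3$, and let $G\ne0$ be a polynomial on $n\times n$ matrices that is divisible by the determinant. Suppose that $G$ is a limit of polynomials of degree at most $d$, each computable with $t$ nonscalar operations, divisions included. Then $6t\ge\lfloor n/3\rfloor^\omega$.
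\end{lemma}
\begin{proof}
Let $F$ be one of the approximating polynomials. Expand the program for $\nabla F$ from (i) to second order at a point where it is defined. Each nonscalar operation adds at most one product of two linear forms to the span of the quadratic terms. So the third derivative of $F$ has tensor rank at most $6t$ at this point. By continuity, the third derivatives of $F$ and of $G$ have border rank at most $6t$ at every complex point.

Consider all complex polynomials of degree at most $d$ that have this property and are divisible by the determinant. They form a Zariski closed cone that contains $G$. It is invariant under $A\mapsto LAU$, for invertible lower and upper triangular matrices $L$ and $U$. By (iii) it contains a common eigenvector $F\ne0$ of these substitutions.

The $LDU$ factorization shows that $F=c\prod_k\det_k^{\,e_k}$ with integers $e_k$ and $c\ne0$, where $\det_k$ is the $k$-th leading principal minor. These minors are distinct irreducible polynomials. Hence all $e_k\ge0$, and $e_n\ge1$.

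Let $m=\lfloor n/3\rfloor$. For $m\times m$ matrices $Z_1,Z_2,Z_3$, let $Z$ be the $n\times n$ matrix with leading block
\[
\begin{pmatrix}0&Z_1&0\\0&0&Z_2\\Z_3&0&0\end{pmatrix}
\]
and zeros elsewhere. Then $\det_k(I+Z)=1$ for $k\le2m$. For $k>2m$ it equals the leading principal minor of order $\min(k-2m,m)$ of $I+Z_3Z_1Z_2$. Therefore the cubic part of $F(I+Z)$ is
\[
c\sum_{i=1}^m\Big(\sum_{k\ge2m+i}e_k\Big)(Z_3Z_1Z_2)_{ii}.
\]
All weights are nonzero, so this trilinear form is isomorphic to the matrix multiplication tensor. It is a restriction of the third derivative of $F$ at $I$, and (ii) concludes the proof.
\end{proof}

\begin{theorem}\label{thm:A}
Let Assumption~\ref{ass} hold. There is $J_0$, depending only on the method and the norm, such that the following is true for all $J\ge J_0$, $n\ge3$ and $\theta<1$.

Consider the meshes $\mathcal T(4n+4,J,\rho)$, the viscosities $\nu=\rho^{J/2}$, and the loads of Section~\ref{sec:network} for $b=(1,0,\dots,0)^\top$. Suppose that along a sequence $\rho\to0$ there are algebraic solvers with reduction factor $\theta$ and a common cost $s$. Then
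\[
s\ge\frac1{18}\lfloor n/3\rfloor^\omega\ge c\,N^{\omega/2},
\]
where $c>0$ depends only on $J$.
\end{theorem}
\begin{proof}
Restrict the solvers to the winds $\vb\beta_A$ with $A$ in the cube $\mathcal U=(1,2)^{n\times n}$, so that $\lambda=1$. These winds are affine in $A$. The solvers thus become trees of cost $s$ with input $A$. Write $\vb u_\rho(A)$ for the solution and $\tilde{\vb u}_\rho(A)$ for the output.

\emph{Step 1: singular and regular matrices.} If $A$ is invertible, \eqref{sim2} gives $\|\vb u_\rho(A)\|_*\le C_A\rho^{-C}$, with $C$ independent of $J$.

Suppose instead that $b$ is not in the range of $A_*\in\mathcal U$. Choose a unit vector $\eta$ with $A_*^\top\eta=0$ and $\eta\cdot b\ne0$. The first estimate in \eqref{sim} gives $|\eta\cdot b|\lesssim\nu(1+\en{\vb u})$. For $J$ large and $\rho$ small, this and the second estimate imply $\|\vb u_\rho(A_*)\|_*\ge c_{A_*}\rho^{C'-J/2}$, with $C'$ independent of $J$.

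Choose $J_0>2(C+C')$. Then \eqref{red} yields
\begin{equation}\label{gap}
\frac{\|\tilde{\vb u}_\rho(A)\|_*}{\|\tilde{\vb u}_\rho(A_*)\|_*}\longrightarrow0\quad\text{as }\rho\to0,\qquad\text{for every invertible }A\in\mathcal U .
\end{equation}

\emph{Step 2: polynomials attached to a tree.} Discard the nodes that no $A\in\mathcal U$ reaches. At each remaining node, the known quantities are rational functions of $A$.

Define a common denominator $R$ recursively. At the root, $R=1$. After a product, replace $R$ by $R^2$. After a quotient $h_1/h_2$, replace $R$ by $R^2h_2$. By induction, $R\neq0$, and both $R$ and $Rh$ are polynomials of degree at most $2^s$ for every known quantity $h$.

Collect all these denominators, and the polynomials $Rh$ for all tested quantities $h$ that are not identically zero. Each of them is computable with $3s$ nonscalar operations, and their number is bounded in terms of $s$. Normalize their coefficient vectors to unit length, and pass to a subsequence of $\rho$ along which they converge. The limits $G_1,\dots,G_\ell$ are nonzero polynomials.

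\emph{Step 3: some $G_i$ is divisible by the determinant.} Suppose that this is false. The matrices in $\mathcal U$ of rank $n-1$ whose range does not contain $b$ form a relatively open set of smooth real points of the irreducible hypersurface $\det A=0$. The set is nonempty, as a matrix of rank $n-1$ with equal first and second rows shows. It is therefore Zariski dense in the hypersurface, and it contains a matrix $A_*$ with $G_i(A_*)\ne0$ for all $i$.

The invertible matrices $A\in\mathcal U$ at which every $G_i$ has the same sign as at $A_*$ form a nonempty open set. Hence there are finitely many such matrices $A_1,\dots,A_r$, and numbers $c_1,\dots,c_r$, with
\[
F(A_*)=\sum_{k=1}^rc_kF(A_k)\qquad\text{for all polynomials }F\text{ of degree at most }2^s .
\]
These choices do not depend on $\rho$.

For small $\rho$, each collected polynomial has one and the same nonzero sign at $A_*,A_1,\dots,A_r$. So all these inputs follow the same path. Let $R_\rho$ be the denominator at its leaf. On this path, $R_\rho\tilde{\vb u}_\rho$ is a vector-valued polynomial of degree at most $2^s$. Consequently,
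\[
\tilde{\vb u}_\rho(A_*)=\sum_{k=1}^rc_k\frac{R_\rho(A_k)}{R_\rho(A_*)}\,\tilde{\vb u}_\rho(A_k).
\]
The quotients remain bounded, because no $G_i$ vanishes at $A_*$. This contradicts \eqref{gap}.

Lemma~\ref{lem:det}, applied with $t=3s$, gives $18s\ge\lfloor n/3\rfloor^\omega$. Finally, $N\le CJn^2$.
\end{proof}

\begin{remark}[Sharpness]
For the enriched pairs, the saddle point matrix is sparse, and it is regular once the pressure is normalized. Nested dissection for its normal equations, combined with fast matrix multiplication, solves it exactly in $O(N^{\omega/2+\varepsilon})$ operations for every $\varepsilon>0$, whatever the viscosity \cite{LRT,AY}.

On $\mathcal U$ the matrix entries are affine in $A$. This includes the upwind terms, since the jets have disjoint supports and their weights have fixed signs. So Theorem~\ref{thm:A} also covers solvers that receive the assembled matrix, and $\omega/2$ is the exact exponent for this family.
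\end{remark}

\begin{remark}[Normalization]
A dilation, and a division of the equation by a constant independent of $A$, transfer the examples to the unit square with $\|\vb\beta\|_{L^\infty}\le1$. This only rescales $\sigma$, $\nu$, $\vb f$ and the weight of $S$. The Reynolds number $\mathrm{Re}$ is at least $\rho^{-J/2}$, so the aspect ratios are $O(\mathrm{Re}^{2/J})$. This power can be made as small as desired.
\end{remark}

\subsection{Shape-regular meshes and finite precision}
The second result concerns bit operations and allows a logarithmic dependence on the viscosity. Take $\sigma=0$ and a finite element method. A solver has \emph{exponent} $\alpha\ge1$ if it does the following. Its input is a shape-regular mesh with $N$ triangles, the data $\nu$, $\vb\beta$, $\vb f$, and a tolerance $\varepsilon$, all given by rational numbers of at most $L$ bits. It returns a piecewise polynomial $\tilde{\vb u}$ with $\|\tilde{\vb u}-\vb u^\s\|\le\varepsilon\|\vb u^\s\|$ in time $N^\alpha(L+\log N)^{O(1)}$. Randomization is permitted.

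\begin{theorem}\label{thm:B}
Suppose that a finite element method satisfying Assumption~\ref{ass} has a solver with exponent $\alpha$. Let $A\in\mathbb Q^{n\times n}$ and $b\in\mathbb Q^n$ have entries of at most $L$ bits, with $|A_{ij}|\le1$ and $|b|\le1$. Let a bound $K\ge\max(1,\|A^{-1}\|)$ and a tolerance $0<\varepsilon<1/2$ be given. Then one call of the solver yields $\tilde x$ with $|\tilde x-A^{-1}b|\le\varepsilon$, in total time
\[
n^{2\alpha}\big(L+\log(nK/\varepsilon)\big)^{O(1)} .
\]
\end{theorem}
\begin{proof}
Let $\lambda$ be the largest power of two below $\varepsilon/(8nK^2)$. Replace every entry of modulus less than $\lambda$ by $\lambda$. This changes $A$ by at most $\varepsilon/(4K^2)$ in norm. The new inverse has norm at most $2K$, and the solution changes by at most $\varepsilon/2$.

Apply the construction of Section~\ref{sec:network} to the new matrix, with $\rho=1/2$ and an even $J$. Call the solver with tolerance $\nu=2^{-J/2}$, and put $\tilde x_j=(\vb g_j^X,\tilde{\vb u})$. By \eqref{sim2} and $\|\vb g^X_j\|\lesssim1$, the distance of $\tilde x$ from the new solution is at most
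\[
C(nJ/\lambda)^C\,2^{-J/2}K^2 .
\]
This is less than $\varepsilon/2$ for a suitable $J=O(\log(nK/\varepsilon))$.

The mesh is shape-regular and has $O(n^2J)$ triangles. All data are rational numbers with $O(L+J)$ bits, and they are generated triangle by triangle. The bound on the running time follows.
\end{proof}

In particular, a nearly linear Oseen solver on shape-regular meshes would solve dense linear systems in time nearly proportional to the number of their entries. The exponent known for general dense systems is $\omega$; see \cite{BV} for evidence that it cannot be improved.

\section{Conclusions and Outlook}\label{sec:concl}

The Oseen equations on a square, with constant viscosity and a piecewise linear wind, can reproduce any dense linear system. As a result, the worst-case cost of solving them uniformly in the Reynolds number has the exponent $\omega/2$ of nested dissection. An iterative method whose set-up and steps cost $O(N)$ needs at least $cN^{\omega/2-1}$ steps for some wind and viscosity. The obstruction is present in the differential equation, so it cannot be removed by a different stabilization of the methods considered here.

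These are worst-case statements. The winds have many jets of very different strengths, the cell Reynolds number is unbounded, and $\sigma$ is small. Theorem~\ref{thm:A} uses anisotropic meshes and deterministic rational algorithms. On shape-regular meshes, or for costs that grow with $\log(1/\nu)$, only the reduction of Theorem~\ref{thm:B} is proved. Nothing here excludes optimal solvers for a fixed smooth wind, for bounded cell Reynolds numbers, or for moderate Courant numbers. Rather, the results indicate that a convergence proof for an optimal solver has to use a restriction of this kind.

Open questions are the complexity on quasi-uniform meshes, the corresponding problem for Newton's linearization, and the exact exponent in three dimensions.

\begin{thebibliography}{99}
\bibitem{AJLM} N.~Ahmed, V.~John, X.~Li, C.~Merdon. Inf-sup stabilized Scott--Vogelius pairs on general simplicial grids for Navier--Stokes equations. arXiv:2212.10909, 2022.
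\bibitem{AY} N.~Alon, R.~Yuster. Matrix sparsification and nested dissection over arbitrary fields. \emph{J. ACM} 60, 2013.
\bibitem{Andrews} R.~Andrews. On matrix multiplication and polynomial identity testing. \emph{Proc. FOCS}, 2022.
\bibitem{AF} R.~Andrews, M.~A. Forbes. Ideals, determinants, and straightening: proving and using lower bounds for polynomial ideals. \emph{Proc. STOC}, 2022.
\bibitem{BV} M.~Bafna, N.~Vyas. Optimal fine-grained hardness of approximation of linear equations. arXiv:2106.13210, 2021.
\bibitem{BS} W.~Baur, V.~Strassen. The complexity of partial derivatives. \emph{Theoret. Comput. Sci.} 22, 1983.
\bibitem{BO} M.~Benzi, M.~A. Olshanskii. An augmented Lagrangian-based approach to the Oseen problem. \emph{SIAM J. Sci. Comput.} 28, 2006.
\bibitem{BHN} H.~Berestycki, F.~Hamel, N.~Nadirashvili. Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena. \emph{Comm. Math. Phys.} 253, 2005.
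\bibitem{Borel} A.~Borel. \emph{Linear Algebraic Groups}, 2nd ed. Springer, 1991.
\bibitem{BCS} P.~B\"urgisser, M.~Clausen, M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
\bibitem{Cohen} M.~B. Cohen, J.~Kelner, R.~Kyng, J.~Peebles, R.~Peng, A.~B. Rao, A.~Sidford. Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations. arXiv:1811.10722, 2018.
\bibitem{Elman} H.~C. Elman. Preconditioning for the steady-state Navier--Stokes equations with low viscosity. \emph{SIAM J. Sci. Comput.} 20, 1999.
\bibitem{ESW} H.~C. Elman, D.~J. Silvester, A.~J. Wathen. \emph{Finite Elements and Fast Iterative Solvers}, 2nd ed. Oxford University Press, 2014.
\bibitem{FMSW} P.~E. Farrell, L.~Mitchell, L.~R. Scott, F.~Wechsung. A Reynolds-robust preconditioner for the Scott--Vogelius discretization of the stationary incompressible Navier--Stokes equations. arXiv:2004.09398, 2020.
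\bibitem{FMW} P.~E. Farrell, L.~Mitchell, F.~Wechsung. An augmented Lagrangian preconditioner for the 3D stationary incompressible Navier--Stokes equations at high Reynolds number. \emph{SIAM J. Sci. Comput.} 41, 2019.
\bibitem{JLMR} V.~John, X.~Li, C.~Merdon, H.~Rui. Inf-sup stabilized Scott--Vogelius pairs on general simplicial grids by Raviart--Thomas enrichment. arXiv:2206.01242, 2022.
\bibitem{KZ} R.~Kyng, P.~Zhang. Hardness results for structured linear systems. \emph{Proc. FOCS}, 2017.
\bibitem{LRT} R.~J. Lipton, D.~J. Rose, R.~E. Tarjan. Generalized nested dissection. \emph{SIAM J. Numer. Anal.} 16, 1979.
\bibitem{OAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
\bibitem{PS} M.~J.~D. Powell, M.~A. Sabin. Piecewise quadratic approximations on triangles. \emph{ACM Trans. Math. Software} 3, 1977.
\bibitem{Tellegen} B.~D.~H. Tellegen. The gyrator, a new electric network element. \emph{Philips Res. Rep.} 3, 1948.
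\bibitem{WA} Worst-case to average-case reductions for linear algebra: optimal, simple, and general. arXiv:2612.21504, 2026.
\end{thebibliography}

\end{document}
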